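\documentclass[amsmath,amssymb,aps,twocolumn]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Learning dynamical phase boundaries with power-law accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a recurrent network can locate phase boundaries from magnetization dynamics without labeled data and with a proven error bound. The network reads single-shot measurements of the imbalance and trains one neuron to predict them in logarithmic time. It converges to the infinite-time phase diagram of any spin system, interacting or not, whose imbalance settles faster than $1/\ln^2t$. On the same kind of data, the optimal classifier trained deep inside the phases misplaces a continuous transition by a finite amount. For the kicked Ising chain with unknown disorder and no longitudinal fields, we prove that the network finds the time-crystal boundary to accuracy $\delta$ using $\mathrm{poly}(1/\delta)$ periods and shots on $O(\ln^3(1/\delta))$ spins. A threshold on the imbalance requires a time exponential in $1/\delta$.
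\end{abstract}

\maketitle

\emph{Introduction} - Time traces of local observables are among the most accessible outputs of a quantum simulator. Van Nieuwenburg, Bairey and Refael~\cite{NBR} trained recurrent networks on magnetization traces from the extremes of a phase diagram, a procedure they called blanking, and obtained boundaries for a many-body localized (MBL) phase and a time crystal. Learning from dynamics has since been applied to longer chains~\cite{Doggen}, experimental snapshots~\cite{Bohrdt} and monitored systems~\cite{Kim,Fitzner}. The output of an optimally trained classifier is known in closed form~\cite{Arnold}, and rigorous guarantees exist for classifying ground states~\cite{Huang} and for predicting finite-time evolution~\cite{Duan}.

A dynamical phase, however, is defined at infinite time. Learned boundaries are known to depend on the network setup~\cite{Theveniaut}, and slow relaxation is easily mistaken for localization~\cite{Sierant}. We know of no result that bounds the distance between a boundary learned from finite traces and the true one.

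Here we give a network for which such a bound can be proven. We first show that optimal blanking has a bias that longer traces do not remove, whereas our network converges under a weak assumption on the decay. We then turn to a class of driven chains that contains the model of Ref.~\cite{NBR} with its longitudinal fields switched off. Our main result, Theorem~\ref{t:main}, is that the error in the boundary falls as a power of the observation time $T$. This is unexpected, since at a distance $\delta$ from these infinite-randomness transitions the crossover time is $e^{c/\delta}$ and the correlation length is $\delta^{-2}$~\cite{Fisher}. The network succeeds at times and sizes exponentially below both scales.

The construction draws on earlier ideas. The strong-disorder renormalization group predicts the scaling form of the boundary autocorrelation, which decays as $1/\ln t$ at criticality~\cite{Fisher,IgloiRieger,Motrunich}. Numerical studies look for straight lines in $\ln t$, or eliminate the microscopic time scale, to identify such points~\cite{IgloiRieger,Vojta}. A scaling limit alone resolves only $\delta\sim1/\ln T$. Our new ingredient is a recurrence that holds with a power-law error, uniformly across the transition.

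Below we introduce the network, examine blanking, and treat the two kinds of transition in turn. The longer proofs are in the Supplementary Material. Throughout, $c$ and $C$ are positive constants that may change from line to line.

\emph{Recurrent network} - In one run we draw a disorder realization and a random $\sigma^z$ product state, evolve for $t$ periods (or $t$ fixed time steps), and measure one spin. The outcome $o=\pm1$ is the product of its initial and final values. Its mean is $v\mathcal I(t)$, where $\mathcal I$ is the imbalance and $v\in[v_0,1]$ is an unknown readout visibility, with $v_0>0$. The spin may be at a fixed site or a random one.

The trained units of Ref.~\cite{NBR} were observed to act as integrators, so we use leaky integrators as the input layer:
\begin{equation}
A_\pm(\Gamma)=\eta\Big[1+2\sum_{t\ge1}(\pm z)^t\,\mathcal I(t)\Big].
\label{e:A}
\end{equation}
Here $\eta=e^{-\Gamma/2}$ and $z=(1-\eta)/(1+\eta)$, so $\Gamma$ measures logarithmic time. For uniformly random initial states, $\mathcal I(t)=\int e^{i\theta t}d\mu(\theta)$ with a probability measure $\mu$. Then $A_\pm=\int(1-z)^2|1\mp ze^{i\theta}|^{-2}d\mu$ decreases with $\Gamma$ to a limit $q_\pm\ge0$.

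The limits $q_+$ and $q_-$, taken for the infinite system, are the static and period-doubled order parameters. We say that a channel $\pm$ \emph{remembers} if $q_\pm>0$, and \emph{forgets} if $q_\pm=0$. The channels are treated separately, and we usually drop the subscript.

Let $d=\Gamma/20$ and $\Gamma_k=\Gamma+kd$. The network receives estimates $\hat A_k$ for $k=0,1,2$, with
\begin{equation}
|\hat A_k-vA(\Gamma_k)|\le\Delta .
\end{equation}
It forms $\hat R_k=1/\hat A_k$ and $D_k=\hat R_k-\hat R_{k-1}$, and proceeds as follows.
\begin{enumerate}
\item[(i)] If some $\hat A_k\le\Gamma^{-2}$, it answers ``forgets''.
\item[(ii)] Otherwise, if $D_1<1$, it answers ``remembers''.
\item[(iii)] Otherwise it trains the linear neuron
\begin{equation}
h_{k+1}=wh_k+w_0,\qquad h_0=\hat R_0,
\end{equation}
to predict $\hat R_1$ and $\hat R_2$. It answers ``remembers'' if $w<1$ and ``forgets'' if $w\ge1$.
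\end{enumerate}
The training has the exact solution $w=D_2/D_1$, as in Aitken's extrapolation~\cite{Aitken}. Step (iii) asks whether the unrolled neuron saturates or runs away.

The weights $\eta,2\eta z,2\eta z^2,\dots$ in Eq.~\eqref{e:A} sum to one. We can therefore draw $t$ from them and average $(\pm1)^to$ over $N$ runs. We record zero whenever $t$ exceeds
\begin{equation}
T=\lceil\Gamma e^{0.55\Gamma}\rceil ,
\end{equation}
which happens with probability at most $z^T\le e^{-2\Gamma}$ for each $k\le2$. By Hoeffding's inequality, all six estimates are within
\begin{equation}
\Delta=\sqrt{2\ln(12/p_0)/N}+e^{-2\Gamma}
\label{e:shots}
\end{equation}
of their targets with probability at least $1-p_0$.

\emph{Bias of blanking} - Consider a supervised classifier whose input is a record of independent outcomes $o_1,\dots,o_T$, one for each time, at a fixed $v<1$. In the $-$ channel we absorb $(-1)^t$ into $o_t$ and $\mathcal I(t)$. Say that a trace \emph{settles at} $q$ if $T^{-1}\sum_{t\le T}|\mathcal I(t)-q|\to0$.

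\begin{theorem}\label{t:blank}
Let the training traces of two phases settle at $q^*>0$ and at $0$. Consider a test system whose time-averaged imbalance tends to $q<q^*/2$. With probability tending to one as $T\to\infty$, the classifier that minimizes the cross-entropy prefers the forgetting phase.
\end{theorem}

\begin{proof}
The minimizer outputs posterior probabilities~\cite{Arnold}, so its preference is set by the log-likelihood ratio. For $o=\pm1$ we have $\ln(1+oy)=\frac12\ln(1-y^2)+o\,\mathrm{artanh}\,y$. The terms are bounded and independent. With $y=vq^*$, the log-likelihood ratio divided by $T$ thus converges to
\[
\tfrac12\ln(1-y^2)+vq\,\mathrm{artanh}\,y .
\]
Comparing power series gives $y\,\mathrm{artanh}\,y\le-\ln(1-y^2)$, so the limit is negative for $vq<y/2$.
\end{proof}

At a continuous transition, a finite part of the ordered phase is therefore mislabeled however long the records are.

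\emph{MBL transition} - Our network has no such bias. The next statement allows any interactions and any dimension. It also allows any ensemble of initial states, including one of fixed energy density.

\begin{theorem}\label{t:general}
Let $\Gamma\to\infty$ with $\Delta\le\Gamma^{-3}$. If $A\to q>0$, the network eventually always answers ``remembers''. If $A=o(\Gamma^{-2})$, it eventually always answers ``forgets''. In particular, both channels are eventually classified correctly whenever, with $q_\pm\ge0$,
\begin{equation}
\mathcal I(t)=q_++(-1)^tq_-+o(1/\ln^2t).
\label{e:decay}
\end{equation}
\end{theorem}

\begin{proof}
In the first case $\hat A_k\to vq$, so step (i) eventually does not apply and $D_1\to0$. In the second case step (i) eventually applies. Finally, the times $t\le\eta^{-1/2}$ carry weight $O(\eta^{1/2})$ in Eq.~\eqref{e:A}, all later times have $\ln t\ge\Gamma/4$, and an alternating signal averages to $\eta^2$. Hence Eq.~\eqref{e:decay} gives $A_\pm=q_\pm+o(\Gamma^{-2})$.
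\end{proof}

Condition~\eqref{e:decay} covers every power law, including the slow decay reported in the ergodic phase of the random-field Heisenberg chain~\cite{Doggen}. This elementary argument gives no rate. A rate comes from the neuron, which acts where the trace has neither decayed nor reached a plateau.

\emph{Time crystals} - We now monitor the first spin of a semi-infinite chain with Floquet operator
\begin{equation}
U=e^{-i\sum_jJ_j\sigma^z_j\sigma^z_{j+1}}\,e^{-i\sum_jg_j\sigma^x_j}.
\label{e:U}
\end{equation}
Edge traces of kicked Ising chains have been measured on superconducting qubits~\cite{Mi}. All couplings are independent, with one law for the $J_j$ and one, possibly deterministic, for the $g_j$. In channel $\pm$ define
\begin{equation}
\xi'=\pm\ln\tan^2g,\qquad\xi''=-\ln\tan^2J,
\end{equation}
together with $\xi=\xi'+\xi''$ and $m=\E\xi$. We assume that, for some $b\in(0,1]$ and $K<\infty$,
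\begin{equation}
\E e^{b(|\xi'|+|\xi''|)}\le K,\quad\text{$\xi''$ has a density $\le K$}.
\label{e:class}
\end{equation}

A channel remembers exactly when $m<0$. This is the usual condition for a normalizable edge mode~\cite{Khemani,Duque}, and we rederive it below. The four combinations are the spin glass ($+$ only), the time crystal ($-$ only), the $0\pi$ paramagnet (both) and the trivial paramagnet (neither). The network is told neither this criterion nor the disorder laws.

\begin{theorem}\label{t:main}
There are $\alpha>0$ and $C$, depending only on $b$, $K$ and $v_0$, such that for every $\Gamma\ge1$ the network answers correctly whenever
\begin{equation}
|m|\ge\delta:=C\big(T^{-\alpha}+\Delta\ln^4T\big).
\label{e:main}
\end{equation}
If in addition $m<0$ and step (iii) is reached, then the neuron forecasts the signal: for all $k\ge1$,
\begin{equation}
\Big|h_k-\frac1{vA(\Gamma_k)}\Big|\le k^4\delta\ln^2T .
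\label{e:forecast}
\end{equation}
Both statements also hold for data taken on a chain of $L\ge C\ln^3T$ spins.
\end{theorem}

By Eq.~\eqref{e:shots}, a resolution $\delta$ at fixed confidence costs
\begin{equation}
\begin{gathered}
T=O(\delta^{-1/\alpha}),\qquad L=O\big(\ln^3\tfrac1\delta\big),\\
N=O\big(\delta^{-2}\ln^8\tfrac1\delta\big).
\end{gathered}
\end{equation}

The mechanism is as follows. Let $\kappa$ be the nonzero root of $\E e^{\kappa\xi}=1$, which changes sign with $-m$. We prove that $1/A(\Gamma_k)$ obeys an affine recurrence in $k$ with multiplier $e^{-\kappa d}$, up to an error that is a power of $1/T$. The amplitude of the signal and the microscopic time scale are unknown, but both cancel in $w=D_2/D_1$. The threshold $w=1$ therefore needs no calibration.

For the drive of Ref.~\cite{NBR}, take $g_j=\pi/2-\epsilon$ and $J_j$ uniform in $[0,\frac12]$, with stages of unit duration and no longitudinal fields. We call this the \emph{reference chain}. It is a time crystal for $\epsilon<\epsilon_c$ and a spin glass for $\epsilon>\pi/2-\epsilon_c$, with a paramagnet in between. Here
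\[
\ln\tan\epsilon_c=\E\ln\tan J=-1-\ln2+\tfrac1{36}+\tfrac7{7200}+\cdots,
\]
so $\epsilon_c\approx0.187$. The methods compare as follows.

\begin{theorem}\label{t:compare}
For the reference chain:

(a) Theorem~\ref{t:main} holds with $\alpha=1/8$, uniformly for $\epsilon$ in a compact subset of $(0,\pi/2)$.

(b) The classifier of Theorem~\ref{t:blank}, trained at the points $\epsilon=0$ and $0.7$ used in Ref.~\cite{NBR}, mislabels a fixed interval of the time crystal as $T\to\infty$.

(c) If $v_0$ is a small enough constant and $\Gamma$ is large, no threshold on $vA(\Gamma)$ is correct for all $v\in[v_0,1]$ and all $|m|\ge c/\Gamma$. Resolution $\delta$ thus requires an averaging time $e^{c/\delta}$.

(d) Any method that distinguishes $\epsilon_c-\delta$ from $\epsilon_c+\delta$ with probability $2/3$, using $N$ outcomes at times up to $T$, needs $NT\ge c/\delta$.
\end{theorem}

\emph{Discussion and prospects} - On the reference chain, the error in the boundary is of order one for optimal blanking, at least $c/\ln T$ for an imbalance threshold, and $O(T^{-1/8})$ for the recurrent neuron. By part (d), polynomial resources are also necessary. The weight $w$ is an explicit instance of the dynamical order parameter anticipated in Ref.~\cite{NBR}. The same work asked whether recurrent networks can help to predict dynamics, and Eq.~\eqref{e:forecast} does so for the integrated imbalance out to times $\exp(\delta^{-c})$.

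These results have limits. The rate is proven only for Eq.~\eqref{e:U}, which maps to free fermions. For the two interacting models of Ref.~\cite{NBR} we have convergence conditional on Eq.~\eqref{e:decay}, and we do not determine their boundaries. Even recent proofs of MBL at infinite temperature rest on a spectral assumption~\cite{LLA}. Theorem~\ref{t:blank} concerns the optimal classifier of single-shot records, not the particular network and site-resolved inputs of Ref.~\cite{NBR}. We have not optimized the constants and report no simulations.

Whether a few more neurons can achieve power-law accuracy at an interacting transition remains open.

\clearpage
\onecolumngrid
\begin{center}\Large\textbf{Supplementary Material}\end{center}

Constants depend only on $b$, $K$ and $v_0$ unless stated otherwise, and $\Gamma\ge1$. The shift $g_j\to g_j+\pi/2$ multiplies $\mathcal I(t)$ by $(-1)^t$ and reverses the sign of $\xi'$. It therefore suffices to treat the $+$ channel.

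\section*{A single spin as a random walk}

We begin with the Schur recursion for the edge autocorrelation. An equivalent continued fraction is given in Ref.~\cite{Yeh}.

Introduce Majorana modes $\gamma_{2j-2}=\sigma^x_1\cdots\sigma^x_{j-1}\sigma^z_j$ and $\gamma_{2j-1}=\sigma^x_1\cdots\sigma^x_{j-1}\sigma^y_j$. The gates of $U$ are $\exp(\theta_n\gamma_n\gamma_{n+1})$, with $(\theta_0,\theta_1,\theta_2,\dots)=(g_1,J_1,g_2,\dots)$. Gate $n$ rotates modes $n$ and $n+1$ by $2\theta_n$, and layers of even and odd gates alternate. For one realization, the imbalance $I(t)$ is the amplitude from mode $0$ to itself.

Consider paths that start in mode $n$ just before gate $n$ acts, and end the first time they are in mode $n$ just after it has acted. Let $F_n(z)$ be their total amplitude, with a factor $z$ for each application of the layer containing gate $n$. Such a path either stays in place at once, or moves to mode $n+1$, makes one or more excursions from there, and moves back. With $c_n=\cos2\theta_n$, this gives
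\[
F_n=z\Big[c_n-\frac{(1-c_n^2)F_{n+1}}{1-c_nF_{n+1}}\Big]=z\,\frac{c_n-F_{n+1}}{1-c_nF_{n+1}},
\qquad\sum_{t\ge0}I(t)z^t=\frac1{1-F_0}.
\]
A chain of $L$ spins ends with $F_{2L-1}=z$. Setting $\tilde F_n=(-1)^nF_n$ and $\alpha_n=(-1)^nc_n$, we obtain
\begin{equation}
\tilde F_n=z\,\frac{\alpha_n+\tilde F_{n+1}}{1+\alpha_n\tilde F_{n+1}}.
\label{s:schur}
\end{equation}

Now define $X_n$ and $\xi_n$ by $e^{-X_n}=\eta(1+\tilde F_n)/(1-\tilde F_n)$ and $e^{\xi_n}=(1-\alpha_n)/(1+\alpha_n)$. The even $\xi_n$ are copies of $\xi'$ and the odd ones are copies of $\xi''$. Equation~\eqref{s:schur} becomes $X_n=\varphi(X_{n+1}+\xi_n)$, where
\begin{equation}
e^{-\varphi(y)}=\frac{e^{-y}+e^{-\Gamma}}{1+e^{-y}},\qquad
\varphi(y)=y+\ell(y)-r(y),\qquad \ell=\ln(1+e^{-y}),\quad r=\ln(1+e^{y-\Gamma}).
\label{s:phi}
\end{equation}
Moreover $A(\Gamma)=\E e^{-X_0}$. The map $\varphi$ increases from $0$ to $\Gamma$ and satisfies $\varphi(\Gamma-y)=\Gamma-\varphi(y)$. Thus $X$ is a random walk between two soft walls, which push it by $\ell$ and $r$. Direct computation gives
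\begin{equation}
\varphi'=(1-e^{-\Gamma})e^{-\ell-r},\qquad
1-e^{-\ell}\le e^{-\varphi}\le\ell+e^{-\Gamma},\qquad
|\varphi(y)-x|\le|y-x|+\ln2\quad(0\le x\le\Gamma).
\label{s:basic}
\end{equation}

One unit cell acts by the random map $\Phi_\Gamma(x)=\varphi(\varphi(x+\xi'')+\xi')$. We write $P_\Gamma h(x)=\E h(\Phi_\Gamma(x))$. Let $0<s\le b$, $D\ge0$ and $\Lambda=\Gamma+D$. Using $\varphi'\le1$, Eq.~\eqref{e:class} and $\ln(1+e^y)\le e^{sy}/s$ in each of the two steps, we find
\begin{align}
\E|\Phi_\Lambda(x)-x-\xi|&\le C_s\big(e^{-sx}+e^{s(x-\Lambda)}\big),&&x\in\R,\label{s:c1}\\
\E|\Phi_\Lambda(x)-\Phi_\Gamma(x)|&\le C_se^{s(x-\Gamma)},&&0\le x\le\Gamma,\label{s:c2}\\
\E|\Phi_\Lambda(x+D)-D-\Phi_\Gamma(x)|&\le C_se^{-sx},&&0\le x\le\Gamma.\label{s:c3}
\end{align}
In the same way, the mean left and right pushes in a cell started at $x\in[0,\Gamma]$ are at most $C_se^{-sx}$ and $C_se^{s(x-\Gamma)}$.

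This walk is a two-step version of the one studied by Derrida and Hilhorst~\cite{DH}. Their predictions for its Lyapunov exponent were proven at fixed nonzero drift in Ref.~\cite{GGG}, and at zero drift in Refs.~\cite{GG,CGGH}. From those works we borrow the strategy of building an almost stationary measure and then using contraction. We need an estimate that is uniform in the drift, and obtain it by lengthening the exact stationary measure of a shorter interval. Related results for hard barriers are in Refs.~\cite{Siegmund,AP}.

\section*{Robustness of the stationary law}

\subsection*{Contraction}

Let $f(x)=\min(1,e^{-x})$, and write $\nu(h)=\int h\,d\nu$.

\begin{lemma}\label{l:contract}
The walk has a stationary law $\rho_\Gamma$ with $A(\Gamma)=\rho_\Gamma(f)$. Truncating the chain to $L$ spins changes $A$ by at most $C\Gamma e^{-cL/\Gamma^2}$. For every finite signed measure $\nu$ on $\R$,
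\begin{equation}
|\nu(1)A(\Gamma)-\nu(f)|\le C\Gamma^2\sup_h|\nu(P_\Gamma h-h)|,
\label{s:contract}
\end{equation}
where $h$ ranges over bounded $1$-Lipschitz functions.
\end{lemma}

\begin{proof}
Let $S$ be the sum of $\xi$ over a block of $n_0=\lceil C\Gamma^2\rceil$ cells. The variance of $\xi$ is at least $1/(12K^2)$ and its third absolute moment is bounded. For large $C$, the Berry--Esseen theorem gives $\Pr(|S|\le4\Gamma)\le1/2$, whatever the drift.

A trajectory that starts in $[0,\Gamma]$ ends there, so its pushes in the block obey
\begin{equation}
\sum(\ell+r)\ge|S|-\Gamma .
\label{s:push}
\end{equation}
By the chain rule and Eq.~\eqref{s:basic}, the block map has Lipschitz constant at most $\min(1,e^{\Gamma-|S|})$ on $[0,\Gamma]$. The mean of this bound is at most $1/2+e^{-3\Gamma}\le3/4$. Blocks are independent, and one cell maps $\R$ into $[0,\Gamma]$. A composition of $n$ cells thus has mean Lipschitz constant at most $Ce^{-cn/\Gamma^2}$ on $\R$.

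It follows that $X_0$ converges as $L\to\infty$ at the stated rate, that its limiting law $\rho_\Gamma$ is stationary, and that $P_\Gamma^nf\to\rho_\Gamma(f)$ pointwise. Finally, write $\nu(1)\rho_\Gamma(f)-\nu(f)=\sum_{n\ge0}\nu\big((P_\Gamma-1)P_\Gamma^nf\big)$ and sum the Lipschitz constants of $P_\Gamma^nf$.
\end{proof}

\subsection*{Bounds on the signal}

Let $j_L$ and $j_R$ be the stationary means of the total left and right push in one cell. Stationarity and Eq.~\eqref{s:basic} give
\begin{equation}
j_R=j_L+m,\qquad j_L\ge A(\Gamma)-e^{-\Gamma}.
\label{s:j}
\end{equation}

\begin{lemma}\label{l:crude}
(a) If $m\le c/\Gamma$ and $\Gamma\ge2$, then $A(\Gamma)\ge c/(\Gamma\ln\Gamma)$. If also $\xi'$ and $\xi''$ are bounded below, then $A(\Gamma)\ge c/\Gamma$, with $c$ depending on that bound.

(b) For each $m_0>0$ there are $s$, $c$ and $C$ with the following properties. If $m\ge m_0$, then $A(\Gamma)\le Ce^{-s\Gamma}$. If $m\le-m_0$, then $A(\Gamma)\ge c$ and $|A(\Gamma+D)-A(\Gamma)|\le C(\Gamma+D)^2e^{-s\Gamma}$ for all $D\ge0$.
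\end{lemma}

\begin{proof}
(a) Since $\E|S|\ge2\Gamma$, averaging Eq.~\eqref{s:push} gives $n_0(j_L+j_R)\ge\Gamma$. By Eq.~\eqref{s:j}, $j_L\ge c/\Gamma$ whenever $m\Gamma$ is below a small constant.

For $Q\ge1$ and $\ell\le Q$ we have $\ell\le2Q(1-e^{-\ell})\le2Qe^{-\varphi}$. In step $n$ we also have $\ell\le\ln(1+e^{-\xi_n})$. Hence
\[
j_L\le2Q\,\big(\E e^{-X_0}+\E e^{-X_1}\big)+Ce^{-bQ/2}.
\]
Next, $X_0\le X_1+|\xi_0|+\ln2$ with $\xi_0$ independent of $X_1$, so $\E e^{-X_1}\le CA$. Taking $Q=C\ln\Gamma$ proves the first bound. If the steps are bounded below, a constant $Q$ suffices and the tail term is absent.

(b) Choose $s\le b/2$ so small that $\E e^{-s\xi}\le1-sm_0/2$ for $m\ge m_0$, and $\E e^{s\xi}\le1-sm_0/2$ for $m\le-m_0$. Raise the inequality $e^{-\varphi(y)}\le e^{-y}+e^{-\Gamma}$ to the power $s$ and apply it twice:
\[
\E e^{-sX_0}\le\E e^{-s\xi}\,\E e^{-sX_0}+Ce^{-s\Gamma}.
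\]
For $m\ge m_0$ this gives $A\le\E e^{-sX_0}\le Ce^{-s\Gamma}$. For $m\le-m_0$, the inequality $e^{\varphi(y)}\le1+e^y$ gives $\E e^{sX_0}\le C$ in the same way, and so $A\ge c$. For the last claim, apply Eq.~\eqref{s:contract} at width $\Gamma+D$ to $\nu=\rho_\Gamma$, and use Eq.~\eqref{s:c2}.
\end{proof}

\section*{Recurrence in logarithmic time}

\subsection*{The free walk}

Let $M(s)=\E e^{s\xi}$, and let $p\le K$ be the density of $\xi$.

\begin{lemma}\label{l:strip}
There are $0<a<a'\le b/2$ and $m_0>0$ such that the following holds for $|m|\le m_0$. Counted with multiplicity, the zeros of $1-M$ in $|\mathrm{Re}\,s|\le a'$ are $0$ and $\kappa=-\gamma m$, with $c\le\gamma\le C$ and $|\kappa|\le a/4$. Also $|1-M|\ge c$ for $a/2\le|\mathrm{Re}\,s|\le a'$. At $m=0$ we set $\gamma=2/\E\xi^2$.
\end{lemma}

\begin{proof}
We have $(M(s)-1)/s=m+s\,\E\xi^2/2+O(s^2)$, with $c\le\E\xi^2\le C$. Fix $r_0\le b/2$ such that the remainder is at most $|s|\E\xi^2/8$ for $|s|\le r_0$. For small $m$, Rouch\'e's theorem gives exactly one zero $\kappa$ of this function in that disk. It is real by symmetry, and the expansion gives $\kappa=-\gamma m$.

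The laws in Eq.~\eqref{e:class} are uniformly tight and have bounded densities. Therefore $1-\mathrm{Re}\,M(it)=\E(1-\cos t\xi)\ge c$ for $|t|\ge r_0/2$. Since $|M'|\le C$ for $|\mathrm{Re}\,s|\le b/2$, such a bound persists for $|\mathrm{Re}\,s|\le a'$ if $a'\le r_0/2$ is small. Take $a=a'/2$ and then $m_0$ small. The expansion gives the lower bound in the remaining region, which lies in the disk.
\end{proof}

For a signed measure $\nu$, put $\hat\nu(s)=\int e^{sx}d\nu$ and $\|\nu\|_\pm=\int e^{\pm ax}d|\nu|$.

\begin{lemma}\label{l:green}
Let $|m|\le m_0$. Let $\omega$ be a finite signed measure of compact support such that $\hat\omega$ vanishes at $0$ and $\kappa$, doubly if $\kappa=0$. Then there is a signed measure $\lambda$ with $\lambda-\lambda*p=\omega$ and $\|\lambda\|_\pm\le C\|\omega\|_\pm$ for both signs.
\end{lemma}

\begin{proof}
For $|\sigma|\le a'$ we have $\int p^2e^{2\sigma x}dx\le K^2$. By Plancherel's theorem, the integral of $|M|^2$ along any vertical line in the strip is at most $C$. Define
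\[
\psi_\pm(x)=\frac1{2\pi i}\int_{\mathrm{Re}\,s=\pm a}\frac{M(s)^2}{1-M(s)}\,e^{-sx}\,ds .
\]
The contours can be shifted, because $M\to0$ at infinity in the strip by the Riemann--Lebesgue lemma. Shifting to $\pm a/2$ or $\pm a'$, according to the sign of $x$, gives $\|\psi_\pm\|_\pm\le C$.

Let $G_\pm$ be a unit mass at the origin plus the density $p+\psi_\pm$. Its transform on $\mathrm{Re}\,s=\pm a$ is $1/(1-M)$. By the residue theorem, $G_+-G_-$ is a combination of $1$ and $e^{-\kappa x}$, or of $1$ and $x$ if $\kappa=0$. Convolution with $\omega$ annihilates these functions. Hence $\lambda=\omega*G_+=\omega*G_-$ solves the equation and obeys both bounds.
\end{proof}

\subsection*{Lengthening the interval}

The next lemma is the central estimate. Put $u(D)=(1-e^{-\kappa D})/\kappa$, with $u(D)=D$ at $\kappa=0$.

\begin{lemma}\label{l:flow}
Let $|m|\le m_0$. For each $\Gamma$ there is a number $\beta\ge\gamma\,(A(\Gamma)+m)-Ce^{-a\Gamma/2}$ such that, for all $D\ge0$,
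\begin{equation}
\big|\,[1+\beta u(D)]\,A(\Gamma+D)-A(\Gamma)\big|\le C(\Gamma+D)^2\,(1+e^{-\kappa D})\,e^{-a\Gamma/2}.
\label{s:flow}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Cutting.} Split $\rho_\Gamma=\rho_<+\rho_>$ at $\Gamma/2$. By stationarity, the two expressions
\[
\chi(h)=\rho_<(P_\Gamma h-h)=-\rho_>(P_\Gamma h-h)
\]
define the same signed measure $\chi$, which has zero mass. By Eq.~\eqref{s:basic}, a cell moves a point of $[0,\Gamma]$ by at most $|\xi'|+|\xi''|+2\ln2$. The first expression therefore gives $\|\chi\|_+\le Ce^{a\Gamma/2}$, and the second gives $\|\chi\|_-\le Ce^{-a\Gamma/2}$.

\emph{Filling the gap.} A superscript $D$ denotes translation by $D$. Set $\omega=\chi-e^{-\kappa D}\chi^D$. Its transform $\hat\chi(s)(1-e^{(s-\kappa)D})$ has the zeros required by Lemma~\ref{l:green}. With $\Lambda=\Gamma+D$, and since $|\kappa|<a$, the resulting $\lambda$ satisfies
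\begin{equation}
\|\lambda\|_-\le Ce^{-a\Gamma/2},\qquad e^{-a\Lambda}\|\lambda\|_+\le Ce^{-\kappa D}e^{-a\Gamma/2}.
\label{s:lam}
\end{equation}
Our trial measure for the width $\Lambda$ is
\[
\nu=\rho_<+\lambda+e^{-\kappa D}\rho_>^D .
\]

\emph{Near stationarity.} In $\nu(P_\Lambda h-h)$, replace $\Phi_\Lambda$ by $\Phi_\Gamma$ on the first piece, by $x\mapsto x+\xi$ on the second, and by the translate of $\Phi_\Gamma$ on the third. The result is $\chi(h)-\omega(h)-e^{-\kappa D}\chi^D(h)=0$. By Eqs.~\eqref{s:c1}--\eqref{s:c3} with $s=a$, and Eq.~\eqref{s:lam}, the replacements cost at most $C(1+e^{-\kappa D})e^{-a\Gamma/2}$.

Since $f(x)\le e^{-ax}$, we also have $|\nu(f)-A(\Gamma)|\le Ce^{-a\Gamma/2}$. Lemma~\ref{l:contract} at width $\Lambda$ now gives Eq.~\eqref{s:flow}, with $\nu(1)$ in place of $1+\beta u(D)$.

\emph{Total mass.} Letting $s\to0$ in $\hat\lambda=\hat\omega/(1-M)$ gives $\lambda(1)=\gamma u(D)\hat\chi'(0)$, including when $m=0$. The second expression for $\chi$ gives
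\[
\hat\chi'(0)=\int\big(x-\E\Phi_\Gamma(x)\big)\,d\rho_>=-m\rho_>(1)+j,
\]
where $j$ is the mean right push minus the mean left push, integrated over $\rho_>$. The left push from $\rho_>$ and the right push from $\rho_<$ are both $O(e^{-a\Gamma/2})$. Hence $j=j_R+O(e^{-a\Gamma/2})$. Using $e^{-\kappa D}=1-\kappa u(D)$ and $\kappa=-\gamma m$,
\[
\nu(1)=1-\kappa u(D)\rho_>(1)+\gamma u(D)\big[j-m\rho_>(1)\big]=1+\gamma j\,u(D).
\]
The number $\beta=\gamma j$ does not depend on $D$, and Eq.~\eqref{s:j} gives its lower bound.
\end{proof}

We record one consequence. For large $\Gamma$,
\begin{equation}
A(\Gamma)\le C/\Gamma\qquad\text{if }|m|\le1/\Gamma .
\label{s:upper}
\end{equation}
If $A(\Gamma/2)\le3/\Gamma$, this follows from monotonicity. Otherwise apply Lemma~\ref{l:flow} at width $\Gamma/2$ with $D=\Gamma/2$. Then $\beta\ge cA(\Gamma/2)$, $u(D)\ge c\Gamma$ and $e^{-\kappa D}\le C$, so $c\Gamma A(\Gamma/2)A(\Gamma)\le2A(\Gamma/2)$.

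Equation~\eqref{s:upper} and Lemma~\ref{l:crude}(b) show that $q>0$ exactly when $m<0$, and that $q\to0$ as $m\to0$.

\section*{Training procedure: proof of Theorem~\ref{t:main}}

Set $\alpha=0.9a$, $R_k=1/(vA(\Gamma_k))$ and
\[
\mathcal E=\Gamma^8e^{-a\Gamma/2}+\Gamma^4\Delta .
\]
Since $0.55\alpha<a/2$, we have $\mathcal E\le C(T^{-\alpha}+\Delta\ln^4T)$. We may thus assume $|m|\ge C_1\mathcal E$ with $C_1$ as large as needed. Equation~\eqref{e:class} bounds $|m|$, so this forces $\Gamma$ to be large and $\Gamma^4\Delta$ to be small. By Lemma~\ref{l:contract}, using $L\ge C\Gamma^3$ spins adds at most $e^{-\Gamma}$ to $\Delta$, which $\mathcal E$ absorbs.

\emph{Step (i).} If $m<0$, Lemma~\ref{l:crude}(a) gives $vA(\Gamma_k)\ge2\Gamma^{-2}$ for $k\le2$. Step (i) therefore applies only when $m>0$, and its answer is correct.

Suppose from now on that it does not apply. Then, for $k\le2$,
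\[
R_k\le2\Gamma^2,\qquad|\hat R_k-R_k|\le2\Gamma^4\Delta .
\]
Lemma~\ref{l:crude}(b) excludes $m\ge m_0$. For $m\le-m_0$ it gives $D_1<1$, and step (ii) answers correctly. This leaves $|m|\le m_0$. Dividing Eq.~\eqref{s:flow} by $vA(\Gamma)A(\Gamma_k)$ gives, for every $k\ge1$,
\begin{equation}
\big|R_k-R_0[1+\beta u(kd)]\big|\le CR_0R_k\,\Gamma_k^2\,(1+e^{-\kappa kd})\,e^{-a\Gamma/2}.
\label{s:R}
\end{equation}

\emph{Step (ii).} Let $0<m\le m_0$, so that $\kappa<0$, and let $k=1,2$. Lemma~\ref{l:flow} and $A(\Gamma)\ge\Gamma^{-2}/2$ give $R_0\beta\ge c$. We also have $u(kd)\ge kd\ge1$ and $1+e^{-\kappa kd}=2+|\kappa|u(kd)\le3u(kd)$. The right side of Eq.~\eqref{s:R} is then at most $C\Gamma^6e^{-a\Gamma/2}u(kd)$, and so
\[
R_k-R_0\ge c\,u(kd).
\]
In particular $D_1\ge c\Gamma\ge1$. Step (ii) therefore applies only when $m<0$, and its answer is correct. The same inequality shows $u(kd)\le C\Gamma^2$, and hence $1+e^{-\kappa kd}\le C\Gamma^2$. For $m<0$ this last bound is immediate.

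\emph{Step (iii).} For either sign of $m$, Eq.~\eqref{s:R} now gives $\hat R_k=R_0[1+\beta u(kd)]+O(\mathcal E)$ for $k\le2$. Put $Y=R_0\beta u(d)$. Since $u(2d)-u(d)=e^{-\kappa d}u(d)$,
\[
D_1=Y+O(\mathcal E),\qquad D_2=e^{-\kappa d}Y+O(\mathcal E).
\]
Here $D_1\ge1$, so $Y\ge1/2$. The factor $e^{-\kappa d}-1$ has the sign of $m$, and its magnitude is at least $c|m|$. For large $C_1$, the difference $D_2-D_1$ therefore has the sign of $m$. Thus $w<1$ exactly when $m<0$.

\emph{Forecast.} Let $m<0$. Then $w=e^{-\kappa d}+O(\mathcal E)$ and $|w|<1$. Compare
\[
h_k=\hat R_0+D_1\sum_{i=0}^{k-1}w^i\qquad\text{with}\qquad R_0[1+\beta u(kd)]=R_0+Y\sum_{i=0}^{k-1}e^{-\kappa di}.
\]
Since $D_1\le\Gamma^2$, they differ by at most $Ck^2\Gamma^2\mathcal E$. Lemma~\ref{l:crude}(a) gives $R_k\le C\Gamma_k^2$, so the right side of Eq.~\eqref{s:R} is at most $Ck^4\Gamma^6e^{-a\Gamma/2}$. The total is at most $Ck^4\Gamma^2\mathcal E$. Enlarging the constant in Eq.~\eqref{e:main} gives Eq.~\eqref{e:forecast}. \qed

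\section*{Comparison on the reference chain: proof of Theorem~\ref{t:compare}}

In the $-$ channel, $\xi=2\ln(\tan\epsilon/\tan J)$ and $m=2\ln(\tan\epsilon/\tan\epsilon_c)$. On compact subsets of $(0,\pi/2)$, $|m|$ is comparable to $|\epsilon-\epsilon_c|$, and Eq.~\eqref{e:class} holds with $b=1/3$. The $+$ channel follows from $\epsilon\to\pi/2-\epsilon$.

\subsection*{(a) The exponent}

We verify Lemma~\ref{l:strip} with $a=1/7$ and $a'=0.144$, which gives $0.9a>1/8$. The argument is that of P\'olya's convexity criterion for Fourier transforms.

At $\epsilon=\epsilon_c$, let $V(x)=\E\max(\xi-x,0)$ for $x>0$ and $V(x)=\E\max(x-\xi,0)$ for $x<0$. Since $m=0$, Taylor's formula gives $M(s)-1=s^2\int V(x)e^{sx}dx$. Parametrize the support by $x=2\ln(\tan\epsilon_c/\tan J)$. Then
\[
V''=p=\tfrac12\sin2J,\qquad|V'|=2J\quad(x>0),\qquad|V'|=1-2J\quad(x<0).
\]
For $x>0$ we have $p/|V'|\ge\frac12\sin1>2a'$. For $x<0$ we have $J>\epsilon_c>0.186$, where the last bound follows from $\ln\tan J\ge\ln J+J^2/3$. Hence $p/|V'|\ge\sin(0.372)/1.256>0.289>2a'$.

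For $|\sigma|\le a'$ it follows that $(Ve^{\sigma x})''\ge e^{\sigma x}(p-2a'|V'|)\ge0$ on each half-line, strictly on the support. The two functions $h(x)=V(\pm x)e^{\pm\sigma x}$, $x>0$, vanish at infinity together with their derivatives. For $t\neq0$ they therefore satisfy
\[
\int_0^\infty h\cos tx\,dx=t^{-2}\int_0^\infty h''\,(1-\cos tx)\,dx>0,
\]
and the left side is also positive at $t=0$. So $\mathrm{Re}\int Ve^{sx}dx>0$ in the strip, and the only zero of $1-M$ there is the double zero at the origin.

Changing $\epsilon$ multiplies $M$ by $e^{ms}$. For small $m$, the Riemann--Lebesgue lemma gives $|M|\le1/2$ in the strip outside a fixed rectangle. Inside the rectangle, Rouch\'e's theorem and continuity give the rest of Lemma~\ref{l:strip}.

\subsection*{(b) Blanking}

At $\epsilon=0$ we have $\mathcal I(t)=(-1)^t$, so $q^*=1$. By Eq.~\eqref{s:upper}, $0<q_-<1/2$ on an interval below $\epsilon_c$. To apply Theorem~\ref{t:blank}, it remains to show that the trace at $\epsilon=0.7$ settles at $0$. By Wiener's theorem, this holds if $\mu$ has no atoms. There is none at $\theta=0$ or $\pi$, because $m>0$ in both channels.

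Fix $\zeta\ne\pm1$ on the unit circle. If the spectral measure of a realization has an atom at $\zeta^{-1}$, then $\tilde F_0(z)\to1$ as $z\to\zeta$ radially. Inverting Eq.~\eqref{s:schur} shows that each $\tilde F_n$ has the unimodular limit $y_n$ given by
\[
y_0=1,\qquad y_{n+1}=\frac{y_n-\alpha_n\zeta}{\zeta-\alpha_ny_n}.
\]
The number $y_n$ depends only on the gates before $n$, and the function $\tilde F_n$ only on the others. They are independent, so the event has probability zero as soon as some $y_n$ has a law without atoms.

If $y_n\ne\pm\zeta$, then $y_{n+1}$ is an injective function of $\alpha_n$. The odd $\alpha_n$ have no atoms, and the even ones equal $\alpha_0=-\cos1.4\ne0$. Now $y_1=\zeta$ would imply $\zeta^2=1$. So $y_2$ has no atoms unless $y_1=-\zeta$, which means $\zeta^2-2\alpha_0\zeta+1=0$. In that case $y_2=-1$, and $y_3=\pm\zeta$ would imply $\zeta^2+2\alpha_0\zeta+1=0$ or $\zeta^2=1$. Both are impossible, so $y_4$ has no atoms. Hence the averaged measure $\mu$ has no atom at $\zeta^{-1}$.

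\subsection*{(c) Thresholds on the imbalance}

Near $\epsilon_c$, both $\xi'$ and $\xi''$ are bounded below. Lemma~\ref{l:crude}(a) and Eq.~\eqref{s:upper} give $c_1/\Gamma\le A(\Gamma)\le c_2/\Gamma$ for $|m|\le c/\Gamma$. Take $v_0<c_1/c_2$. The forgetting chain with $m=c/\Gamma$ and $v=1$ then gives a larger signal than the remembering chain with $m=-c/\Gamma$ and $v=v_0$. Any rule that answers ``remembers'' above a threshold fails on one of them.

\subsection*{(d) Any method}

Changing $\epsilon$ by $2\delta$ changes the one-period rotation of the Majorana modes by at most $4\delta$ in operator norm. It therefore changes $\mathcal I(t)$ by at most $4\delta t$, and the law of one outcome by at most $2\delta T$ in total variation. Coupling the runs one at a time bounds the distance between the full records by $2\delta NT$, even if the times are chosen adaptively. Success with probability $2/3$ requires this distance to be at least $1/3$. \qed

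\end{document}
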